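\documentclass[11pt,a4paper]{article}
\usepackage[margin=25truemm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\tr}{\mathrm{tr}\,}

\title{\bf Finite Conformal Anomaly of Tensionless String\\ in Light-cone Gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The light-cone tensionless string in the Hermitian R-order has been argued to have no spacetime conformal anomaly in any dimension, on the assumption that the remainders of a mode cut-off can be dropped. We replace this assumption by an exact calculation. We define the generators on a space of wave functionals which they preserve, and allow every rotation invariant summation rule that leaves absolutely convergent mode sums unchanged.

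The known divergent anomaly can be subtracted, but a finite one remains. It appears in $[\K^\mu,\K^\nu]$, and on polynomial states it makes $[\K^-,[\K^+,\K^-]]$ proportional to $\oint X'\cdot X'$. As a result every Hermitian rule is anomalous in every dimension $D\ge3$. The anomaly cancels only in $D=4$, for two chiral point splittings. There we obtain an exact representation of the conformal algebra with no constraint other than level matching.
\end{abstract}

\tableofcontents

\section{Introduction}

A string without tension is expected to describe the high-energy limit of string theory and its massless higher spin states \cite{Gross,Sundborg}. It has also been studied through its Carrollian world sheet and its relation to the ambitwistor string \cite{CT,Review}. The classical theory has spacetime conformal symmetry, and the survival of this symmetry is a basic test of any quantization.

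The outcome depends on the operator order. We consider the R-order, whose ground state is annihilated by all non-zero momentum modes. This state is now usually called the induced vacuum. The R-order has no Lorentz anomaly in any dimension \cite{Lizzi}. For the conformal symmetry, Isberg, Lindstr\"om, Sundborg and Theodoridis found a divergent term in the traceless part of $[\J^{-I},\K^J]$, which exists for $D>3$ \cite{ILS,ILST}. Murase argued that no anomaly is present in $D=3$ \cite{Murase1}, and later that none is present in any dimension in the Hermitian R-order \cite{Murase}. His argument cuts off the Fourier modes and assumes that Hermitian remainders vanish with the cut-off.

More recently, Chen and Hu reported that in the covariant BRST formalism, with a zeta function prescription, the conformal charges close in the induced vacuum and no critical dimension arises \cite{ChenHu}. In light-cone work on the Carroll--Weyl gauged string, the closure of the spacetime generators is left open \cite{RSY}.

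A regularized commutator does not by itself give a representation. The generators map a polynomial state to an infinite sum of states, and a remainder which is negligible on the former need not be negligible on the latter. In this paper we remove the regulator from each generator first, on a space which all generators preserve, and then compute the commutators exactly. Our results are as follows.
\begin{itemize}
\item After the divergence is subtracted, a finite anomaly remains in every $D\ge3$ for every Hermitian summation rule. This includes the cut-off of \cite{Murase} and the zeta function rule. No order or counterterm for $\K^I$, $\K^-$ or the dilatation removes it.
\item The anomaly has a closed form. In $[\K^\mu,\K^\nu]$ it is given by the Yang--Mills operator of a matrix model, and in a double commutator it acts non-trivially on ordinary polynomial states.
\item Among all summation rules, the anomaly cancels exactly for two chiral point splittings in $D=4$.
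\end{itemize}
The precise statements are in section 3.4.

Several of our tools are known. Path-ordered integrals are due to Chen \cite{Chen}, and their traces are the analogues of Pohlmeyer's string invariants \cite{Pohlmeyer}. Kernels which are smooth on ordered regions are also used in \cite{RSY}. The separation of a second functional derivative into regular and diagonal parts is familiar from the L\'evy Laplacian \cite{AGV,Volkov}. The failure of general diffeomorphisms to lift to matrix coordinates was shown in \cite{dBS,Ferrari}. Fractional linear maps of matrices with non-commuting entries underlie Kapranov's non-commutative Grassmannians \cite{Kapranov}.

In section 2 we recall the light-cone generators. In section 3 we define the wave functionals and the summation rules. In section 4 we find the exact structure of the generators, and in section 5 we calculate the dangerous commutators. In section 6 we treat the anomaly-free case, with remarks on open and supersymmetric strings. Section 7 contains the summary and outlook.

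\section{Tensionless String and Conformal Generators}

\subsection{Generators in light-cone gauge}

We follow the conventions of \cite{Murase}, with $s=\sigma/2\pi\in[0,1]$. The metric has $\eta^{+-}=1$, the transverse indices are $I=2,\dots,D-1$, and $d=D-2\ge1$. A dot denotes the transverse product. At world sheet time zero the gauge conditions and constraints read
\begin{equation}\label{gauge}
X^+=0,\qquad P_-=p_->0,\qquad P_+=-\frac{P\cdot P}{2p_-},\qquad p_-\partial_sX^-=-P\cdot\partial_sX .
\end{equation}
We expand $P_I(s)=\sum_nP_{I,n}e^{2\pi ins}$ with $P_{I,0}=p_I$, and likewise $X^I(s)$. The zero mode of $X^-$ is $x^-$. The commutation relations are $[X^I_n,P_{J,m}]=i\delta^I_J\delta_{n+m,0}$ and $[x^-,p_-]=i$. The remaining constraint is level matching, that is, invariance under shifts of $s$.

The classical generators are
\begin{equation}\label{gen}
\begin{aligned}
p_\mu&=\int_0^1ds\,P_\mu, &\qquad \J^{\mu\nu}&=\int_0^1ds\,(X^\mu P^\nu-X^\nu P^\mu),\\
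\mathcal D&=\int_0^1ds\,X^\mu P_\mu, & \K^\mu&=\int_0^1ds\,\bigl(X^\mu X^\nu P_\nu-\tfrac12X^\nu X_\nu P^\mu\bigr).
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{Kplus}
\K^+=-\frac{p_-}{2}\sum_nX_n\cdot X_{-n}.
\end{equation}
The conformal algebra requires $[\K^\mu,\K^\nu]=0$ and
\begin{equation}\label{alg}
\begin{gathered}
[\K^+,\J^{-I}]=-i\K^I,\qquad [\K^I,\J^{-J}]=i\delta^{IJ}\K^-,\qquad [\K^-,\J^{-I}]=0,\\
[\K^\mu,p^\nu]=i(\eta^{\mu\nu}\mathcal D+\J^{\mu\nu}).
\end{gathered}
\end{equation}
Hence the Poincar\'e generators and $\K^+$ determine $\K^I$, $\K^-$ and $\mathcal D$. We never have to choose an order or counterterms for the latter. If any choice satisfies the algebra, it is the one given by (\ref{alg}).

\subsection{R-order and momentum representation}

The R-order states are polynomials in the $X_n$ acting on the ground state, and the $P_n$ stand to the right. We use the momentum representation
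\begin{equation}
X^I_n=i\frac{\partial}{\partial P_{I,-n}},\qquad x^-=i\frac{\partial}{\partial p_-},
\end{equation}
because the Poincar\'e group acts geometrically there. A \emph{mode polynomial} is a polynomial in finitely many $P_{I,n}$ whose coefficients are smooth functions of $p=(p_-,p_I)$. The simplest level-matched examples with oscillator dependence are
\begin{equation}\label{Fn}
F_n=P_{2,n}P_{2,-n},\qquad n\neq0 .
\end{equation}

Mode polynomials are related to the R-order in two ways. First, the R-order states are derivatives of the delta function at $P_n=0$ $(n\ne0)$. Mode polynomials are the test functions for their matrix elements. Second, the canonical transformation
\begin{equation}
X^I\to-P_I/p_-,\qquad P_I\to p_-X^I,\qquad X^-\to X^-+X\cdot P/p_-
\end{equation}
preserves (\ref{gauge}) and permutes the generators (\ref{gen}). For example, $p_+\leftrightarrow\K^+$, $\J^{-I}\to\K^I$, $\K^I\to-\J^{-I}$ and $\K^-\to\K^-$. It turns mode polynomials into R-order states. Every statement below can therefore also be read as a statement about these states, with $p_+$ in the role of $\K^+$.

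\section{Wave Functionals and Regularization}

\subsection{Space of wave functionals}

Mode polynomials are not preserved by $\J^{-I}$, which produces both $P_+(s)$ and the discontinuous kernel of $\partial_s^{-1}$. We therefore let $\A$ be the space of finite sums of functionals
\begin{equation}\label{F}
F=\int_{0<s_1<\dots<s_r<1}d^rs\;\kappa(p;s_1,\dots,s_r)\,P_{\mu_1}(s_1)\cdots P_{\mu_r}(s_r),\qquad\mu_i\in\{I,+\}.
\end{equation}
The kernel $\kappa$ is smooth for $p_->0$ on the closed simplex. The argument $P_I(s)$ is a smooth periodic function, and $P_+$ is given by (\ref{gauge}).

A product of ordered integrals is a sum of ordered integrals. So $\A$ is an algebra, and it contains the mode polynomials. We write $\A_0$ for its level-matched subalgebra. The \emph{degree} of a functional is its degree of homogeneity in $P_I(s)$ at fixed $p_-$, so that $P_+$ has degree two.

\subsection{Poincar\'e generators}

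Translations act by multiplication. For the Lorentz generators, we extend (\ref{F}) to unconstrained $P_\mu(s)$ by replacing each $s_i$ in $\kappa$ with $p_-^{-1}\int_0^{s_i}P_-$. The extension is invariant under reparametrizations of $[0,1]$. With $\partial^\mu(s)=\delta/\delta P_\mu(s)$, this invariance gives
\begin{equation}\label{rep}
P_\mu\,\partial_s\bigl(\partial^\mu F\bigr)=0 .
\end{equation}
The operators $X^\mu=i(\partial^\mu-P^\mu\partial^+/p_-)$ are tangent to the cone $P^\mu P_\mu=0$, and they satisfy (\ref{gauge}). Inserting them in (\ref{gen}) with $X$ on the right, we obtain
\begin{equation}\label{J}
\J^{\mu\nu}=i\int_0^1ds\,(P^\nu\partial^\mu-P^\mu\partial^\nu).
\end{equation}
This is a Lorentz transformation of $P_\mu(s)$, followed by the reparametrization which restores the gauge. It needs no regularization and obeys the Poincar\'e algebra. It transforms the factors in (\ref{F}) and multiplies derivatives of $\kappa$ by integrals of $P_\mu$, so it preserves $\A$. It commutes with reparametrizations of the circle, so it also preserves $\A_0$.

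Other orders, including the Hermitian R-order, give nothing new. Reordering adds a constant to $\J^{+-}$ and a multiple of $p_I/p_-$ to $\J^{-I}$, since a contraction in a cubic term can leave only a zero mode. The commutator $[\J^{+I},\J^{-J}]$ relates the two coefficients. Both are then removed by conjugation with a power of $p_-$, which commutes with $\K^+$.

\subsection{Summation rules}

The operator (\ref{Kplus}) has no ordering ambiguity, but its mode sum can diverge on $\A$. Put
\begin{equation}
h_n^{IJ}=-X^I_nX^J_{-n}F=\int ds\,ds'\,e^{2\pi in(s'-s)}\frac{\delta^2F}{\delta P_I(s)\,\delta P_J(s')} .
\end{equation}
The second derivative is the sum of a term proportional to $\delta^{IJ}\delta(s-s')$, which comes from $P_+$, and a function which is smooth on either side of the diagonal. Integration by parts gives
\begin{equation}\label{asym}
h^{IJ}_n=h^{JI}_{-n}=\delta^{IJ}h_\infty+\frac{j^{IJ}}{n}+O(n^{-2}),\qquad j^{IJ}=-j^{JI}.
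\end{equation}

A \emph{summation rule} is a linear functional $S$ on sequences of the form (\ref{asym}) with two properties. It is invariant under $SO(d)$, and it equals $\sum_nh_n^{II}$ whenever $h_n=O(n^{-2})$. We define
\begin{equation}\label{Kdef}
\K^+F=\frac{p_-}{2}\,S(h).
\end{equation}
The only freedom lies in the values of $S$ on the first two terms of (\ref{asym}). Therefore
\begin{equation}\label{rule}
S(h)=\sum_n\bigl(h_n^{II}-d\,h_\infty\bigr)+t\,d\,h_\infty-i\pi c\,\epsilon_{IJ}j^{IJ}
\end{equation}
with two constants $t$ and $c$. An invariant antisymmetric tensor exists only for $d=2$, where we take $\epsilon_{23}=1$. We set $c=0$ for $D\neq4$.

This class covers the usual regularizations. Suppose we insert rotation invariant weights $\rho^{IJ}(n)$ which decay rapidly in $n$, are uniformly bounded, and tend to $\delta^{IJ}$. By dominated convergence the weighted sum differs from (\ref{rule}) by a term which tends to zero, with regulator-dependent $t$ and $c$. Subtracting divergences only changes these two constants.

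We call a rule \emph{Hermitian} if it is real on sequences of Hermitian matrices, as it is for Hermitian weights. This means that $t$ and $c$ are real. Some examples follow.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Regularization & $t$ & $c$\\ \hline\hline
cut-off $|n|\le N$, as in \cite{Murase} & $2N+1$ & $0$\\ \hline
smearing with even weights $\rho(n)\delta^{IJ}$ & $\sum_n\rho(n)$ & $0$\\ \hline
zeta function, or symmetric point splitting & $0$ & $0$\\ \hline
chiral point splitting in $D=4$ (section 6) & $0$ & $\pm i$\\ \hline
\end{tabular}
\end{center}

\subsection{Statement of results}

Fix $D\ge3$ and a summation rule. Take the Poincar\'e generators of section 3.2 and the operator (\ref{Kdef}). We will prove the following.
\begin{itemize}
\item[\bf(A)] Suppose that these operators extend to a representation of the conformal algebra on a subspace of $\A_0$ which contains $f(p)F_n$ for some $n\neq0$ and some $f\not\equiv0$. Then $D=4$, $t=0$ and $c=\pm i$. In particular, no Hermitian rule is anomaly-free.
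\item[\bf(B)] For $t=0$, with $\K^-$ defined by (\ref{alg}), we have on all level-matched mode polynomials
\begin{equation}\label{main}
\bigl[\K^-,[\K^+,\K^-]\bigr]=-(1+c^2)\,\frac{4\pi^2}{p_-}\sum_nn^2\,X_n\cdot X_{-n}.
\end{equation}
\item[\bf(C)] For $D=4$, $t=0$ and $c=\pm i$, the conformal algebra holds exactly on $\A$ and on $\A_0$.
\end{itemize}
A larger space of functionals does not evade (A), because its intersection with $\A_0$ is again invariant.

\section{Structure of Generators}

\subsection{Path-ordered exponential}

We introduce non-commuting variables $A^\mu$ and write $u=A^-$, $v=A^+$ and $A_I=A^I$. Let
\begin{equation}
U(s,s')=\mathrm{P}\exp\int_s^{s'}ds''\,A^\mu P_\mu(s''),\qquad U=U(0,1),
\end{equation}
with earlier points to the left. The coefficients of $U$ span the functionals (\ref{F}) whose kernels are polynomials in $p_-$, $p_I$ and $p_-s_i$. These kernels approximate any smooth kernel, with its derivatives, on compact sets. All our operators act on kernels by differentiation, multiplication, restriction to faces and integration, so they are continuous. An operator identity therefore holds on $\A$ once it holds on $U$. For the same reason we may substitute finite matrices for $A^\mu$.

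Let $\delta$ be a derivation of the algebra generated by the $A^\mu$. We write $\hat\delta$ for an operator on $\A$ which satisfies
\begin{equation}\label{hat}
\hat\delta\,U=\delta U=\int_0^1ds\;U(0,s)\,(\delta A^\mu)P_\mu(s)\,U(s,1).
\end{equation}
Operators on $\A$ commute with derivations in $A^\mu$, and so
\begin{equation}\label{anti}
[\hat\delta_1,\hat\delta_2]=\widehat{[\delta_2,\delta_1]} .
\end{equation}
The Poincar\'e generators and the dilatation with $X$ on the right are of this form:
\begin{equation}\label{lin}
\begin{aligned}
p_\mu&=\hat\partial_\mu, &\qquad \partial_\mu A^\rho&=\delta_\mu^\rho,\\
\J^{\mu\nu}&=i\hat m^{\mu\nu}, & m^{\mu\nu}A^\rho&=\eta^{\nu\rho}A^\mu-\eta^{\mu\rho}A^\nu,\\
\mathcal D&=i\hat e, & eA^\rho&=A^\rho .
\end{aligned}
\end{equation}

We also need a criterion for an operator to be of first order. If $A'$ and $A''$ are two mutually commuting sets of variables, then $U[A'+A'']=U[A']U[A'']$. Nested commutators are additive under $A=A'+A''$. Hence $\hat\delta$ obeys the Leibniz rule on $\A$ whenever each $\delta A^\mu$ is a sum of nested commutators.

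\subsection{Calculation of $\K^+$}

In the gauge (\ref{gauge}), the derivative $\delta/\delta P_I(s)$ inserts $Y_I(s)=A_I-vP_I(s)/p_-$ into $U$. Define
\begin{align}
H^{IJ}(w)&=\int_0^{1-w}ds\;U(0,s)\,Y_I(s)\,U(s,s+w)\,Y_J(s+w)\,U(s+w,1),\\
\T U&=\int_0^1ds\;U(0,s)\,v\,U(s,1).
\end{align}
The function $H^{IJ}$ is smooth on $[0,1]$ and vanishes at $w=1$. For $F=U$ we find
\begin{equation}
h_n^{IJ}=-\frac{\delta^{IJ}}{p_-}\T U+\int_0^1dw\,e^{2\pi inw}\bigl(H^{IJ}(w)+H^{JI}(1-w)\bigr).
\end{equation}
Thus $h_\infty=-\T U/p_-$ and $j^{IJ}=\frac{i}{2\pi}\bigl(H^{IJ}(0)-H^{JI}(0)\bigr)$. The trace of the bracket is continuous as a periodic function, so its Fourier coefficients sum to its value $H^{II}(0)$ at $w=0$. The rule (\ref{rule}) gives
\begin{equation}\label{split}
\K^+=\K^+_c-\frac{td}{2}\,\T,\qquad \K^+_cU=\frac{p_-}{2}\,(\delta_{IJ}+c\,\epsilon_{IJ})\,H^{IJ}(0).
\end{equation}

Write $a\circ b=\frac12(ab+ba)$. Using $P\cdot P=-2p_-P_+$, we have
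\begin{equation}\label{YY}
\begin{aligned}
\tfrac12p_-\,Y_IY_I&=\tfrac12P_-\,A_IA_I-P_I\,v\circ A_I-P_+\,v^2,\\
\tfrac12p_-\,\epsilon_{IJ}Y_IY_J&=\tfrac12P_-\,\epsilon_{IJ}A_IA_J-\tfrac12P_I\,\epsilon_{IJ}[v,A_J].
\end{aligned}
\end{equation}
Both expressions are linear in $P_\mu$. Comparing with (\ref{hat}), we obtain $\K^+_c=-\hat\delta^+_c$, where
\begin{equation}\label{dplus}
\delta^+_cu=-\tfrac12(\delta_{IJ}+c\,\epsilon_{IJ})A_IA_J,\qquad
\delta^+_cA_I=v\circ A_I+\tfrac c2\,\epsilon_{IJ}[v,A_J],\qquad
\delta^+_cv=v^2 .
\end{equation}
For a general kernel, the same calculation merges two neighbouring factors of (\ref{F}) into one and restricts $\kappa$ to the corresponding face. The operator $\T$ replaces one factor $P_+$ by $1$, and the $n=0$ term also differentiates $\kappa$ in $p_I$. So $\K^+$ preserves $\A$. It preserves $\A_0$ because each $X^I_nX^J_{-n}$ commutes with shifts of $s$.

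\subsection{Other components}

For $c=0$, the derivation (\ref{dplus}) is the $+$ component of the Lorentz vector
\begin{equation}\label{dmu}
\delta^\mu A^\rho=A^\mu\circ A^\rho-\tfrac12\eta^{\mu\rho}q,\qquad q=A_\lambda A^\lambda .
\end{equation}

For $D=4$ we put $z=A_2+iA_3$, $\bar z=A_2-iA_3$ and
\begin{equation}
\bA=\begin{pmatrix}v&\bar z\\ z&-2u\end{pmatrix}.
\end{equation}
For commuting entries $\det\bA=-q$. Lorentz transformations therefore act by multiplying $\bA$ with numerical matrices on the left and on the right. At $c=-i$, equation (\ref{dplus}) becomes
\begin{equation}
\delta v=v^2,\qquad\delta\bar z=v\bar z,\qquad\delta z=zv,\qquad\delta(-2u)=z\bar z .
\end{equation}
This is the $+$ component of the Lorentz vector
\begin{equation}\label{moebius}
\delta^\mu_{-i}\,\bA=\bA\,k^\mu\bA,
\end{equation}
where the numerical matrices $k^\mu$ are defined by $\tr(k^\mu\bA)=A^\mu$. The case $c=i$ follows by exchanging $z$ and $\bar z$.

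Since (\ref{dplus}) is affine in $c$, it belongs for every $c$ to a Lorentz vector $\delta^\mu_c=\delta^\mu+c\,b^\mu$. Each $b^\mu A^\rho$ is a sum of commutators, because this is true of $b^+$. Thus the operators
\begin{equation}\label{Kc}
\K^\mu_c=-\hat\delta^\mu_c
\end{equation}
form a Lorentz vector on $\A$, and they are the ones produced from $\K^+_c$ by (\ref{alg}). They are differential operators of second order, since $\K^+_c$ is of second order and $\J^{\mu\nu}$ is of first order.

\section{Calculation of Dangerous Commutators}

\subsection{Divergent part}

Let $\mathcal L=-i\J^{-2}=\int ds\,(P_2\partial^--P_+\partial^2)$, where $\partial^2=\delta/\delta P_2$. The relations (\ref{alg}) require $(\ad\mathcal L)^3\K^+=0$. This holds for $\K^+_c$, so it remains to test $\T$.

On the extended functionals of section 3.2 we have $\T=\int ds\,(P_-/p_-)\,\partial^+$. The Lorentz transformation generated by $\mathcal L$ gives
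\begin{equation}
e^{\lambda\mathcal L}\,\T\,e^{-\lambda\mathcal L}=\int_0^1ds\;
\frac{P_-+\lambda P_2-\frac12\lambda^2P_+}{p_-+\lambda p_2-\frac12\lambda^2p_+}\,
\bigl(\partial^++\lambda\partial^2-\tfrac12\lambda^2\partial^-\bigr).
\end{equation}
We apply this to $F_n$, for which $\partial^+F_n=0$, and set $P_-=p_-$ and $p_I=0$. The coefficient of $\lambda^3$ gives
\begin{equation}\label{ad3}
(\ad\mathcal L)^3\T\,F_n=-\frac{3}{p_-}\int_0^1ds\,\bigl[(P_+-p_+)\,\partial^2F_n+P_2\,\partial^-F_n\bigr].
\end{equation}
Take $P_2=2a\cos\theta+2b\cos2\theta$ with $\theta=2\pi ns$, and let the other transverse components vanish. Then $\partial^2F_n=2a\cos\theta$, and (\ref{rep}) gives
\begin{equation}
\partial^-F_n=\mathrm{const}+\frac{2a}{p_-}\Bigl(b\cos\theta-\frac a2\cos2\theta-\frac b3\cos3\theta\Bigr).
\end{equation}
The two integrals in (\ref{ad3}) are $-2a^2b/p_-$ and $a^2b/p_-$. Hence
\begin{equation}\label{div}
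(\ad\mathcal L)^3\T\,F_n=\frac{3a^2b}{p_-^2}.
\end{equation}

The left side is cubic in $P_I(s)$, and (\ref{div}) shows that its part of highest degree in the non-zero modes does not vanish. It is therefore non-zero at every value of $p$. Moreover, $(\ad\mathcal L)^3\T$ is of first order and annihilates $p_\mu$, because $\T$ acts on $p_\mu$ as $\partial/\partial p_+$. So it does not annihilate $f(p)F_n$ either.

Thus the hypothesis of (A) forces $t=0$. This is the counterpart of the divergent anomaly of \cite{ILS}, and it is present also in $D=3$. It shows that the cut-off operator $\K^+$ of \cite{Murase} has no limit on any Lorentz invariant space containing $F_n$, unless its divergent part is subtracted. From now on we take $t=0$.

\subsection{The commutator $[\K^\mu,\K^\nu]$}

We first take $c=0$ and define the Yang--Mills operator
\begin{equation}
E^\nu=[A_\lambda,[A^\lambda,A^\nu]] .
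\end{equation}
From (\ref{dmu}) we have $\delta^\nu q=A_\lambda A^\nu A^\lambda=A^\nu\circ q-\frac12E^\nu$. Therefore
\begin{equation}
\begin{aligned}
\delta^\nu\delta^\mu A^\rho={}&\bigl(A^\nu\circ A^\mu-\tfrac12\eta^{\mu\nu}q\bigr)\circ A^\rho
-\tfrac12\bigl(\eta^{\nu\rho}A^\mu+\eta^{\mu\rho}A^\nu\bigr)\circ q\\
&+A^\mu\circ(A^\nu\circ A^\rho)+\tfrac14\eta^{\mu\rho}E^\nu .
\end{aligned}
\end{equation}
The first line is symmetric in $\mu$ and $\nu$. With the identity $a\circ(b\circ x)-b\circ(a\circ x)=\frac14[[a,b],x]$, the derivation $\Omega^{\mu\nu}=[\delta^\nu,\delta^\mu]$ becomes
\begin{equation}\label{Omega}
\Omega^{\mu\nu}A^\rho=\tfrac14\Bigl([[A^\mu,A^\nu],A^\rho]+\eta^{\mu\rho}E^\nu-\eta^{\nu\rho}E^\mu\Bigr).
\end{equation}
The first term conjugates $U$ and drops out of the level-matched functional $\tr U$. The Yang--Mills terms remain.

For $D=4$, the commutator $[\delta^\nu_c,\delta^\mu_c]$ is a polynomial of degree at most two in $c$. At $c=-i$, equation (\ref{moebius}) gives
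\begin{equation}\label{commute}
\delta^\nu_{-i}\delta^\mu_{-i}\,\bA=\bA k^\nu\bA k^\mu\bA+\bA k^\mu\bA k^\nu\bA ,
\end{equation}
which is symmetric in $\mu$ and $\nu$. The same holds at $c=i$. The polynomial is thus $1+c^2$ times its value at $c=0$. By (\ref{anti}) we obtain, in every dimension,
\begin{equation}\label{KK}
[\K^\mu_c,\K^\nu_c]=(1+c^2)\,\hat\Omega^{\mu\nu}.
\end{equation}

\subsection{Anomaly on mode polynomials}

We must still show that (\ref{KK}) cannot be avoided by restricting to an invariant subspace. Write $\Omega=\Omega^{+-}$. From (\ref{Omega}),
\begin{equation}\label{Opm}
\Omega u=\tfrac14[A_I,[A_I,u]],\qquad\Omega A_I=\tfrac14[[v,u],A_I],\qquad\Omega v=-\tfrac14[A_I,[A_I,v]].
\end{equation}
The operator $\hat\Omega$ is of first order and lowers the degree by two. There are no functionals of negative degree, so it annihilates $p_-$ and every $P_{I,n}$, and hence every mode polynomial. The anomaly is invisible in this single commutator. We therefore consider
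\begin{equation}
\N=[\K^-_0,\hat\Omega]=\widehat{[\delta^-,\Omega]},\qquad
\delta^-u=u^2,\quad\delta^-A_I=u\circ A_I,\quad\delta^-v=-\tfrac12A_IA_I .
\end{equation}

\subsubsection*{Action on a family of quadratic functionals}
Let $\sigma_1$ and $\sigma_3$ be Pauli matrices. We substitute
\begin{equation}
u=\mathrm{diag}(\alpha,0),\qquad A_2=g\,\sigma_1,\qquad v=0,\qquad A_I=0\quad(I>2).
\end{equation}
The coefficient of $g^2$ in $\tr U$ is
\begin{equation}\label{Q}
Q_\alpha=\int_{s<s'}ds\,ds'\,\bigl(e^{\alpha p_-(s'-s)}+e^{\alpha p_-(1-s'+s)}\bigr)P_2(s)P_2(s').
\end{equation}
It equals $F_n$ when $\alpha p_-=2\pi in$.

Give $(u,A_I,v)$ the weights $(0,1,2)$. Both $\Omega$ and $[\delta^-,\Omega]$ raise the weight by two, so at order $g^2$ they change only $u$. A change $\Delta u$ of order $g^2$ changes $\tr U$ by $p_-\tr(e^{p_-u}\Delta u)$ at that order. On our matrices, $\delta^-u=\alpha u$ and $\delta^-A_2=\frac\alpha2A_2$. Hence
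\begin{equation}
\Omega u=\tfrac12\alpha g^2\sigma_3,\qquad
[\delta^-,\Omega]\,u=2\alpha\,\Omega u-2\,u\circ\Omega u=-\alpha^2g^2\,\mathrm{diag}(0,1).
\end{equation}
It follows that
\begin{equation}\label{onQ}
\hat\Omega\,Q_\alpha=\tfrac12\alpha p_-\bigl(e^{\alpha p_-}-1\bigr),\qquad\N Q_\alpha=-\alpha^2p_- .
\end{equation}

\subsubsection*{Action on $F_n$}
To obtain $F_n$ we must let $\alpha=2\pi in/p_-$ depend on $p_-$, so we need $[\N,p_-]$. The shift $\partial_-$ of $u$ commutes with $\Omega$. The derivation $[\partial_-,\delta^-]$ multiplies $(u,A_I,v)$ by $(2,1,0)$, and $\Omega$ raises this grading by two, as (\ref{Opm}) shows. Therefore $[\partial_-,[\delta^-,\Omega]]=2\Omega$, which means
\begin{equation}
[\N,p_-]=2\hat\Omega,\qquad[[\N,p_-],p_-]=0 .
\end{equation}
Thus $\N$ contains only one $p_-$-derivative. The chain rule, with $d\alpha/dp_-=-\alpha/p_-$, gives
\begin{equation}\label{NF}
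\N F_n=\Bigl[\N Q_\alpha-\frac{2\alpha}{p_-}\,\partial_\alpha\bigl(\hat\Omega\,Q_\alpha\bigr)\Bigr]_{\alpha=2\pi in/p_-}
=-2\alpha^2p_-=\frac{8\pi^2n^2}{p_-}.
\end{equation}
This also holds for $n=0$, where $F_0=p_2^2$.

\subsubsection*{Action on all mode polynomials}
The operator $\N$ is of second order and lowers the degree by two. On mode polynomials it is therefore a sum of terms $\partial^2/\partial P_{I,m}\partial P_{J,n}$ with coefficients depending only on $p_-$. Since $\N$ preserves $\A_0$, only $m+n=0$ contributes on level-matched polynomials. The $O(d)$ invariance of (\ref{dmu}) makes these coefficients proportional to $\delta_{IJ}$, and (\ref{NF}) fixes their values. Hence
\begin{equation}
\N=-\frac{4\pi^2}{p_-}\sum_nn^2X_n\cdot X_{-n}
\end{equation}
on level-matched mode polynomials.

For $c\ne0$, equations (\ref{Kc}) and (\ref{KK}) give
\begin{equation}
\bigl[\K_c^-,[\K_c^+,\K_c^-]\bigr]=(1+c^2)\bigl(\N-c\,[\hat b^-,\hat\Omega]\bigr).
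\end{equation}
The last commutator is of first order and lowers the degree by two, so it vanishes on mode polynomials. This proves (B).

Now assume the hypothesis of (A). Section 5.1 gives $t=0$, and (\ref{alg}) then forces $\K^-=\K^-_c$ on the subspace. The double commutator must vanish there, but by (\ref{main}) it maps $f(p)F_n$ to $8\pi^2n^2(1+c^2)f(p)/p_-$. Thus $c=\pm i$, which is possible only in $D=4$. This proves (A).

\subsubsection*{Check of the coefficient}
The following check is not needed for the proof, but it shows where the anomaly comes from. In modes, (\ref{Q}) reads
\[
Q_\alpha=\sum_l\frac{\varphi\,(e^\varphi-1)}{\varphi^2+4\pi^2l^2}\,F_l,\qquad\varphi=\alpha p_- .
\]
By (\ref{onQ}), $\hat\Omega$ extracts $2\pi^2$ times the coefficient of $1/l^2$ at large $l$. On the other hand, the second-order part of $\K^-$ in (\ref{gen}) maps $F_n$ to
\[
-\frac1{p_-}\sum_{l\neq n}\Bigl(\frac{2n^2}{(l-n)^2}+\frac{2n}{l-n}\Bigr)F_l ,
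\]
up to a multiple of $p_+$ and a mode polynomial, both of which $\hat\Omega$ annihilates. The even part of the bracket behaves as $4n^2/l^2$. Hence $\N F_n=-\hat\Omega\,\K^-F_n=8\pi^2n^2/p_-$, in agreement with (\ref{NF}). The anomaly measures the tail of an infinite mode sum created by $\K^-$, which is lost if that sum is truncated.

\section{Absence of Anomaly in $D=4$}

\subsection{Closed string}

Let $Z=X^2+iX^3$ and $\bar Z=X^2-iX^3$, and define
\begin{equation}\label{ps}
\K^+=-\frac{p_-}{2}\lim_{\varepsilon\to0^+}\int ds\;Z(s)\,\bar Z(s+\varepsilon).
\end{equation}
The delta function in the second derivative does not contribute, and the limit on $U$ is $\frac12p_-(\delta_{IJ}-i\epsilon_{IJ})H^{IJ}(0)$. This is the rule $t=0$, $c=-i$. The opposite splitting gives $c=i$.

We check all commutators for these two rules. The Poincar\'e algebra holds by section 3.2, and $\K^\mu_c$ is a Lorentz vector by section 4.3. The commutators with $\mathcal D=i\hat e$ hold because $\partial_\mu$, $m^{\mu\nu}$ and $\delta^\mu_c$ are homogeneous in $A$. Since $b^\mu$ is built from commutators, it commutes with $\partial_\nu$. Then (\ref{dmu}) gives
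\begin{equation}
[\partial^\nu,\delta_c^\mu]=\eta^{\mu\nu}e+m^{\mu\nu},
\end{equation}
where $\partial^\nu=\eta^{\nu\rho}\partial_\rho$ is the shift of $A$. By (\ref{anti}) and (\ref{lin}), this is the last relation in (\ref{alg}). Finally, $[\K^\mu,\K^\nu]=0$ by (\ref{commute}).

All these operators preserve $\A_0$, which proves (C). The representation contains every level-matched mode polynomial. No reduction of the spectrum of the kind proposed in \cite{ILS,ILST} is needed.

\subsection{Other types of string}

The identities of section 6.1 hold on all of $\A$ and do not use the periodicity of $P(s)$. With the integral in (\ref{ps}) taken over $[0,1-\varepsilon]$, they give an anomaly-free open string in $D=4$, with no boundary condition imposed on $P(s)$.

The construction also has a supersymmetric form in the supertwistor variables of \cite{Ferber,Shirafuji}. Write $P_{\alpha\dot\alpha}=\lambda_\alpha\tilde\lambda_{\dot\alpha}$, and let $\xi$ consist of $\tilde\lambda$ and $n_F$ Grassmann variables. Take
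\[
U=\mathrm P\exp\int ds\,\lambda\,\bA\,\xi ,
\]
where $\bA$ is a $2\times(2|n_F)$ supermatrix with non-commuting entries. The superconformal generators are the multiplications by $\int\lambda\xi$, the linear transformations of $\lambda$ and of $\xi$, and the integrals of $\delta^2/\delta\xi\,\delta\lambda$. In the last ones we place $\delta/\delta\xi$ at $s$ and $\delta/\delta\lambda$ at $s+\varepsilon$. As $\varepsilon\to0^+$, the generators act on $U$ through
\[
\delta\bA=\beta+m\bA+\bA m'+\bA k\bA
\]
with constant supermatrices $\beta,m,m',k$. These are the fractional linear transformations, which represent $\mathfrak{gl}(4|n_F)$ whether or not the entries of $\bA$ commute. We have not studied the light-cone reduction of this model.

\section{Summary and Outlook}

We have determined the conformal anomaly of the light-cone tensionless string in the R-order for all $D\ge3$ and all summation rules. The divergent anomaly is proportional to $t$ and can be subtracted. The finite anomaly (\ref{KK}) is proportional to $1+c^2$ and cannot be removed by a Hermitian rule. The formal closure found in \cite{Murase1,Murase} therefore does not lead to a representation, even in $D=3$. In $D=4$ the chiral point splitting (\ref{ps}) gives an exact one.

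The following questions remain open.
\begin{itemize}
\item Our representation is algebraic. The anomaly-free rules are not Hermitian, and we have not constructed a positive inner product.
\item Statement (A) allows arbitrary counterterms in $\K^I$, $\K^-$ and $\mathcal D$, but it assumes that $\K^+$ is given by a summation rule. It does not cover field-dependent counterterms in $\K^+$, or prescriptions which change absolutely convergent sums.
\item The zeta function rule is anomalous in light-cone gauge, whereas closure is reported for a zeta prescription in the BRST formalism \cite{ChenHu}. Our calculation does not address that formalism. The double commutator (\ref{main}) is a natural quantity for comparing the two.
\item The sum in (\ref{main}) is $\oint\frac{d\sigma}{2\pi}X'\cdot X'$, the operator which multiplies the squared tension in the Hamiltonian of the usual string. We do not know whether its appearance here has a dynamical meaning.
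\end{itemize}

\end{document}
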